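\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ra}{\rightarrow}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Pure resolutions and Koszul homology]{Pure resolutions and the depth of Koszul homology in height three}
\author{Claude}
\date{Autonomous unpublished manuscript}
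\subjclass[2020]{Primary 13D02, 13C14; Secondary 13C40, 13D40}
\keywords{Strongly Cohen--Macaulay ideal, pure resolution, canonical module, twisted conormal module}

\begin{abstract}
In 1987 Vasconcelos conjectured that a homogeneous, generically complete intersection ideal of height three, with a pure resolution and at least six generators, can be strongly Cohen--Macaulay only if it is Gorenstein. This conjecture is proved here over every field, in a sharper form. The first Koszul homology of such a Cohen--Macaulay ideal is Cohen--Macaulay exactly when the type is at most two, and in type two the second Koszul homology is never Cohen--Macaulay. The last assertion rests on a local theorem that needs no grading: in height three and type two, the second Koszul homology is Cohen--Macaulay if and only if the twisted conormal module is.
\end{abstract}
\maketitle

\section{Introduction}
The depth of the Koszul homology of an ideal governs much of the behavior of its blowup algebras and residual intersections \cite{HSV,Hu2}. The best situation is the one in which all of these homology modules are Cohen--Macaulay (CM). It is known to occur for structural reasons, but it is hard to recognize from a free resolution. To be precise, let $R$ be a regular local ring or a standard graded polynomial ring over a field, and let $I$ be an ideal, homogeneous in the second case. Write $H_i$ for the Koszul homology of a minimal generating set of $I$.
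\begin{itemize}
\item $I$ is \emph{strongly Cohen--Macaulay} (SCM) if every $H_i$ is CM. The zero module counts as CM, and $I$ is called CM if $H_0=R/I$ is.
\item The \emph{deviation} of $I$ is $\mu(I)-\Ht(I)$, where $\mu$ is the minimal number of generators.
\item $I$ is \emph{generically a complete intersection} if $I_\fp$ is a complete intersection for every associated prime $\fp$ of $R/I$.
\item In the graded case, the minimal free resolution of $R/I$ is \emph{pure} if each of its terms is generated in a single degree.
\end{itemize}

There are two classical sources of SCM ideals. Huneke proved that ideals in the linkage class of a complete intersection are SCM; these include the Gorenstein ideals of height three \cite[Theorem 1.14, Example 2.2]{Hu1}. Avramov and Herzog proved that CM ideals of deviation at most two are SCM \cite{AH}. Vasconcelos predicted that in height three there are no further examples with a pure resolution \cite[Conjecture (A)]{V}:

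\medskip
{\it Let $I$ be a homogeneous ideal of height $3$ and deviation at least $3$ in a polynomial ring $R$, and assume that $I$ is generically a complete intersection. If $I$ is not Gorenstein and the resolution of $R/I$ is pure, then $I$ is not SCM.}
\medskip

The survey of Vaz Pinto and Villarreal \cite[Section 3]{VPV} lists this conjecture as open. The evidence recorded there consists of computations, a theorem of Villarreal \cite[Theorem 3.1.5]{Vi}, and a theorem of Renter\'ia and Villarreal on linear resolutions \cite[Theorem 2.1]{RV}. Write the shifts of the resolution as $d$, $d+a$, $d+a+b$. As we recall it, the earlier work shows that $H_1$ is not CM in the range $a\ge b$. We claim no priority in that range, although our proof covers it without using those results.

We prove the conjecture and determine where the Cohen--Macaulay property is lost. Our main result, Theorem \ref{main}, is the following.

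\medskip
{\it Let $I$ be a homogeneous CM ideal of height three in a polynomial ring $R$ over a field. Assume that $I$ is generically a complete intersection and that $R/I$ has a pure resolution. Let $n=\mu(I)$, let $t$ be the type of $R/I$, and let $\omega$ be its canonical module. Then
\begin{enumerate}
\item $H_1$ is CM if and only if $t\le 2$ or $n\le 5$;
\item the twisted conormal module $I\otimes\omega$ is CM if and only if $t=1$;
\item $I$ is SCM if and only if $H_1$ and $H_2$ are CM, if and only if $t=1$ or $n\le5$.
\end{enumerate}}
\medskip

Part (3) contains the conjecture. No argument based on $H_1$ alone can prove it, because pure ideals of type two with more than five generators exist (Example \ref{twelve}). For these we need a handle on $H_2$, and it is provided by Theorem \ref{typetwo}:

\medskip
{\it Let $I$ be a CM ideal of height three and type two in a regular local ring, and assume that $I$ is generically a complete intersection. Then $H_2$ is CM if and only if $I\otimes\omega$ is CM.}
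\medskip

In Section \ref{SecApprox} we compare the Koszul cycles of $I$ with the graded strands of a Koszul complex of linear forms whose zeroth homology is $\Sym(\omega)$. The duals of these strands are the complexes of Lebelt and Weyman for exterior powers \cite{L,W}. Studying the depth of symmetric powers through such strands belongs to the method of approximation complexes of Herzog, Simis and Vasconcelos \cite{HSV}; Hassanzadeh and Na\'eliton \cite{HN} developed it for the symmetric powers of quotient ideals. The strand of degree two gives a criterion for $H_1$ to be CM. Criteria of this kind go back to \cite{VV,V}, and we do not claim this one as new. The strand of degree three gives Theorem \ref{typetwo}.

In Section \ref{SecHilb} we turn the Cohen--Macaulayness of $H_1$ and of $I\otimes\omega$ into three inequalities for the multiplicity of $R/I$. Two of them hold for resolutions that are not pure. In Section \ref{SecPure} we combine these inequalities with the Herzog--K\"uhl formulas to prove the main theorem, and we close with examples and two questions.

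\section{Approximation of Koszul cycles in height three}\label{SecApprox}
Throughout this section $(R,\fm)$ is a regular local ring, and $I$ is a CM ideal of height three which is generically a complete intersection. We put $A=R/I$ and let
$$F_\bullet:\quad 0\ra F_3\xrightarrow{\ \partial_3\ }F_2\xrightarrow{\ \partial_2\ }F_1\xrightarrow{\ \partial_1\ }R$$
be the minimal free resolution of $A$. The ranks of $F_1$ and $F_3$ are denoted by $n$ and $t$. We write $(-)^*=\Hom_R(-,R)$, $(-)^\vee$ for the Matlis dual, and $\Gamma=H^0_\fm$. The canonical module of $A$ is $\omega=\coker(\partial_3^*)$.

Let $K_\bullet=\bigwedge^\bullet F_1$ be the Koszul complex of $\partial_1$, with cycles $Z_i$, boundaries $B_i$ and homology $H_i$. At a minimal prime $\fp$ of $I$, the $A_\fp$-modules
\begin{equation}\label{ranks}
(H_i)_\fp,\quad (\Sym^2\omega)_\fp,\quad (I\otimes\omega)_\fp\qquad\text{are free of ranks}\qquad \tbinom{n-3}{i},\quad 1,\quad 3.
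\end{equation}
Also $H_i=0$ for $i>n-3$. So each of the modules $H_i$, $\Sym^2\omega$, $I\otimes\omega$ is either zero or has support $V(I)$. If $\dim R=3$, then $I$ is a complete intersection.

\subsection{Reduction to dimension one}
The following standard argument allows us to assume that $\dim A=1$.

\begin{Lemma}\label{reduction}
Suppose that $\dim R\ge5$. There is an element $x\in\fm\setminus\fm^2$, regular on $A$, such that the image $\bar I$ of $I$ in $\bar R=R/(x)$ is generically a complete intersection, and such that each of the following properties holds for $I$ if and only if it holds for $\bar I$:
\begin{enumerate}
\item[(a)] $H_1$ is CM;
\item[(b)] $H_1$ and $H_2$ are CM;
\item[(c)] $\Sym^2\omega$ is CM;
\item[(d)] $I\otimes\omega$ is CM.
\end{enumerate}
The same holds for a homogeneous ideal in a polynomial ring over an infinite field, with $x$ a linear form.
\end{Lemma}
\begin{proof}
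The set $W=\{\fp\in V(I):\mu(I_\fp)>3\}$ is closed and has dimension less than $\dim A$. Choose $x\in \fm\setminus\fm^2$ outside all non-maximal primes that are minimal in $W$ or associated to one of $A$, $H_1$, $H_2$, $\Sym^2\omega$, $I\otimes\omega$. In the graded case these primes are homogeneous, so a general linear form will do.

The element $x$ is regular on $A$. Hence $\bar I=I/xI$ is CM of height three, with minimal resolution $F_\bullet\otimes\bar R$ and canonical module $\omega/x\omega$. A minimal prime of $(I,x)$ has dimension $\dim A-1\geq1$. If it belonged to $W$, it would be minimal in $W$, contrary to the choice of $x$. So $\bar I$ is generically a complete intersection.

Let $M$ be one of the modules listed above. We claim that $M$ is CM if and only if $M/xM$ is CM, and that in this case $x$ is regular on $M$. We may assume $M\neq 0$, so that $\dim M\ge2$. If $M$ is CM, the claim is clear. Suppose that $M/xM$ is CM; then $\Gamma(M/xM)=0$. Since $x$ is regular on $M/\Gamma(M)$, the finite length module $\Gamma(M)/x\Gamma(M)$ embeds in $M/xM$. It is therefore zero, and $\Gamma(M)=0$ by Nakayama's lemma. Thus $x$ is regular on $M$, and $M$ is CM.

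The claim gives (c) and (d). It gives (a) and (b) in view of the exact sequences
$$0\ra H_i/xH_i\ra H_i(\bar I)\ra (0:_{H_{i-1}}x)\ra0.\qedhere$$
\end{proof}

\subsection{The complexes $\E(j)$}
Put $G_0=F_3^*$, $G_1=F_2^*$ and $S=\Sym(G_0)=R[T_1,\dots,T_t]$. The map $\partial_3^*:G_1\ra G_0=S_1$ defines a Koszul complex of linear forms over $S$. Its strand of degree $j$ is
$$\E(j):\quad 0\ra \textstyle\bigwedge^jG_1\ra\bigwedge^{j-1}G_1\otimes S_1\ra\cdots\ra G_1\otimes S_{j-1}\ra S_j\ra0,$$
with $S_j$ in homological degree $0$. We have $H_0(\E(j))=\Sym^j\omega$.

Let $\LL(j)$ be the dual complex, indexed so that $\LL(j)_0=\bigwedge^jF_2$. Its first differential is
$$\textstyle\bigwedge^{j-1}F_2\otimes F_3\ra\bigwedge^jF_2,\qquad u\otimes v\mapsto\partial_3(v)\wedge u.$$
Thus $H_0(\LL(j))=\bigwedge^jZ_1$, and multiplication in $K_\bullet$ gives a morphism of complexes $\varepsilon_j:\LL(j)\ra Z_j$. Outside $V(I)$ the complex $F_\bullet$ is split exact, so $\varepsilon_j$ is a quasi-isomorphism there.

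\begin{Proposition}\label{strands}
For $j\ge1$, the morphism $\varepsilon_j$ induces an isomorphism $\Ext^1_R(Z_j,R)\simeq H_{j-1}(\E(j))$. If $\dim R=4$ and $j\ge2$, then
$$\Gamma(H_{j-1})^\vee\simeq\Gamma\big(H_{j-2}(\E(j))\big).$$
\end{Proposition}
\begin{proof}
Let $C$ be the mapping cone of $\varepsilon_j$. Its homology lies in non-negative degrees and is supported in $V(I)$, so $\Ext^p_R(H_q(C),R)=0$ for $p<3$ and all $q$. The hyper-Ext spectral sequence gives
$$\Ext^i_R(C,R)=0\ \text{ for } i\le2,\qquad \Ext^3_R(C,R)\simeq\Ext^3_R(H_0(C),R).$$
Moreover $\Ext^i_R(\LL(j),R)=H_{j-i}(\E(j))$. The long exact sequence of the cone now yields the first assertion, together with an exact sequence
\begin{equation}\label{ext2}
0\ra\Ext^2_R(Z_j,R)\ra H_{j-2}(\E(j))\ra\Ext^3_R(H_0(C),R).
\end{equation}

Let $\dim R=4$. Choose a regular sequence $y_1,y_2,y_3$ in $I$ that annihilates $H_0(C)$. The last module in \eqref{ext2} is isomorphic to $\Hom_R(H_0(C),R/(y_1,y_2,y_3))$, so $\Gamma$ vanishes on it. Therefore
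$$\Gamma\big(H_{j-2}(\E(j))\big)\simeq\Gamma\big(\Ext^2_R(Z_j,R)\big).$$
Next consider the exact sequences
\begin{equation}\label{ZBH}
0\ra Z_{i+1}\ra K_{i+1}\ra B_i\ra0,\qquad 0\ra B_i\ra Z_i\ra H_i\ra0 .
\end{equation}
Each $Z_i$ is the kernel of a map of free modules, so $H^0_\fm(Z_i)=H^1_\fm(Z_i)=0$. Hence $H^2_\fm(Z_j)\simeq H^1_\fm(B_{j-1})\simeq\Gamma(H_{j-1})$. By local duality, $\Ext^2_R(Z_j,R)$ is the finite length module $\Gamma(H_{j-1})^\vee$. This completes the proof.
\end{proof}

\begin{Corollary}\label{H1}
$H_1$ is CM if and only if $\Sym^2\omega$ is CM.
\end{Corollary}
\begin{proof}
Both modules are CM if $\dim R=3$. Otherwise Lemma \ref{reduction} reduces us to $\dim R=4$, where we apply Proposition \ref{strands} with $j=2$.
\end{proof}

To reach $H_2$ we need an explicit description of $H_1(\E(2))$. We regard an element $h$ of $\E(2)_1=G_1\otimes G_0$ as a map $F_2\ra G_0$.

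\begin{Lemma}\label{theta}
There is an isomorphism $\theta:H_1(\E(2))\ra\Hom_A(H_1,\omega)$ with the following property. If $h$ is a cycle, $z\in Z_1$, and $\tilde z\in F_2$ is a preimage of $z$, then $\theta([h])([z])$ is the class of $h(\tilde z)$ in $\omega$.
\end{Lemma}
\begin{proof}
The modules $Z_0=R$ and $Z_1$ have projective dimension at most one. So for $i=0,1$, the connecting maps of \eqref{ZBH} are isomorphisms
$$\Ext^1_R(Z_{i+1},R)\simeq\Ext^2_R(B_i,R)\simeq\Ext^3_R(H_i,R).$$
For $i=0$ we use them to identify $\omega=\Ext^1_R(Z_1,R)$ with $\Ext^3_R(A,R)$.

Fix $z\in Z_1$. The map $w\mapsto w\wedge z$ commutes with the Koszul differential. It therefore maps the sequences \eqref{ZBH} for $i=0$ to those for $i=1$. On homology it induces the map $m_z:A\ra H_1$ with $m_z(1)=[z]$. Consequently, under the isomorphisms above, the map
$$z^\sharp:\Ext^1_R(Z_2,R)\ra\Ext^1_R(Z_1,R)$$
induced by $-\wedge z:Z_1\ra Z_2$ corresponds to $\Ext^3_R(m_z,R)$.

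For a finitely generated $A$-module $M$, consider the natural map
$$\Ext^3_R(M,R)\ra\Hom_A\big(M,\Ext^3_R(A,R)\big)$$
that sends $\xi$ to the homomorphism whose value at $m$ is the pullback of $\xi$ along $A\ra M$, $1\mapsto m$. It is bijective, because both functors are left exact on such modules and it is bijective for free $A$-modules. Taking $M=H_1$, we see that $\xi\mapsto([z]\mapsto z^\sharp\xi)$ is an isomorphism from $\Ext^1_R(Z_2,R)$ to $\Hom_A(H_1,\omega)$. Let $\theta$ be its composition with the isomorphism $H_1(\E(2))\simeq\Ext^1_R(Z_2,R)$ of Proposition \ref{strands}.

Finally, $-\wedge z:Z_1\ra Z_2$ lifts to the chain map $\LL(1)\ra\LL(2)$ given by $u\mapsto u\wedge\tilde z$ on $F_2$ and by $v\mapsto\tilde z\otimes v$ on $F_3$. The dual of the latter map is $h\mapsto h(\tilde z)$. This is the stated formula.
\end{proof}

Every $\lambda\in F_1^*$ maps $B_1$ into $I$, and so induces a map $\bar\lambda:H_1\ra A$. We set
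$$D=\coker\big(F_1^*\ra\Hom_A(H_1,A),\ \lambda\mapsto\bar\lambda\big).$$
This is the second cotangent cohomology of $A$. Its relation to the twisted conormal module is classical, see \cite{He2}; we include the case that we use.

\begin{Lemma}\label{T2}
If $\dim R=4$, then $D\simeq\Gamma(I\otimes\omega)^\vee$.
\end{Lemma}
\begin{proof}
Tensor the exact sequence $H_1\ra F_1\otimes A\ra I/I^2\ra0$ with $\omega$, and let $N$ be the image of $H_1\otimes\omega$ in $F_1\otimes\omega$. At the minimal primes of $I$, the map $H_1\ra F_1\otimes A$ is split injective. So the kernel of $H_1\otimes\omega\ra N$ has finite length, and
$$\Hom_A(N,\omega)=\Hom_A(H_1\otimes\omega,\omega)=\Hom_A(H_1,A).$$
Apply $\Hom_A(-,\omega)$ to $0\ra N\ra F_1\otimes\omega\ra I\otimes\omega\ra0$. Since $\Hom_A(\omega,\omega)=A$ and $\Ext^1_A(\omega,\omega)=0$, we obtain $D\simeq\Ext^1_A(I\otimes\omega,\omega)$. Local duality over the one-dimensional ring $A$ finishes the proof.
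\end{proof}

\subsection{Ideals of type two}
When $t=2$, three consecutive strands are tied together by the Koszul complex of $T_1,T_2$. This leads to the main result of the section. Its first assertion also follows from \cite{AH} and the linkage invariance proved in \cite[Theorem 2.4]{V}.

\begin{Theorem}\label{typetwo}
Suppose that $t=2$. Then $H_1$ is CM, and $H_2$ is CM if and only if $I\otimes\omega$ is CM. If $\dim A=1$, then $\Gamma(H_2)\simeq\Gamma(I\otimes\omega)$.
\end{Theorem}
\begin{proof}
Since $I$ is not a complete intersection, $\dim R\geq4$. By Lemma \ref{reduction} we may assume that $\dim R=4$.

{\bf Step 1: $H_1$ is CM.} Let $w_1,w_2\in\omega$ be the images of $T_1,T_2$. The sequence
\begin{equation}\label{Aww}
0\ra A\xrightarrow{\ (w_2,-w_1)\ }\omega^{\oplus2}\xrightarrow{\ (w_1\ \ w_2)\ }\Sym^2\omega\ra0
\end{equation}
is exact. Indeed, $\Sym^2\omega$ is the cokernel of $\bigwedge^2G_0\ra G_0\otimes\omega$, and the first map is injective because $\omega$ is faithful. Let $x\in\fm$ be regular on $A$, hence on $\omega$. The module $\omega/x\omega$ is the canonical module of $A/xA$, so it is faithful too. Thus the first map stays injective modulo $x$. By the snake lemma, $x$ is regular on $\Sym^2\omega$. So $\Sym^2\omega$ is CM, and so is $H_1$ by Corollary \ref{H1}.

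{\bf Step 2: the strand of degree three.} For $m\ge1$ the sequence
$$0\ra S_{m-2}\xrightarrow{\ (T_2,-T_1)\ }S_{m-1}^{\oplus2}\xrightarrow{\ (T_1\ \ T_2)\ }S_m\ra0$$
is exact. Tensoring it with $\bigwedge^{3-m}G_1$ for $m=1,2,3$ gives an exact sequence of complexes
$$0\ra\E(1)\ra\E(2)^{\oplus2}\ra\E(3)_{\le2}\ra0,$$
where $\E(3)_{\le2}$ is $\E(3)$ with its term of degree three deleted. The deletion does not affect the first homology. Let $Q$ be the cokernel of $H_1(\E(1))\ra H_1(\E(2))^{\oplus2}$. We obtain an exact sequence
$$0\ra Q\ra H_1(\E(3))\ra H_0(\E(1))=\omega .$$
As $\Gamma(\omega)=0$, Proposition \ref{strands} with $j=3$ gives
\begin{equation}\label{GQ}
\Gamma(H_2)^\vee\simeq\Gamma\big(H_1(\E(3))\big)\simeq\Gamma(Q).
\end{equation}

{\bf Step 3: computation of $\Gamma(Q)$.} Since $\Ext^2_R(A,R)=0$, the elements of $H_1(\E(1))=\Ker(\partial_3^*)$ are the maps $\lambda\partial_2$ with $\lambda\in F_1^*$. By Lemma \ref{theta}, $\theta$ sends the class of $\lambda\partial_2\otimes T_i$ to the map $[z]\mapsto\lambda(z)w_i$. Hence $Q$ is the cokernel of the composition
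$$F_1^*\ra\Hom_A(H_1,A)\xrightarrow{\ (w_2,-w_1)\ }\Hom_A(H_1,\omega)^{\oplus2}.$$
Applying $\Hom_A(H_1,-)$ to \eqref{Aww}, we therefore get an exact sequence
$$0\ra D\ra Q\ra\Hom_A(H_1,\Sym^2\omega).$$
By Step 1, $\Gamma$ vanishes on the last module. By Lemma \ref{T2}, $D$ has finite length. So $\Gamma(Q)\simeq D\simeq\Gamma(I\otimes\omega)^\vee$.

Comparing with \eqref{GQ}, we find $\Gamma(H_2)\simeq\Gamma(I\otimes\omega)$. Since $\dim A=1$, this also gives the equivalence in the statement.
\end{proof}

\begin{Remark}\label{gor}
The same method recovers the theorem of Herzog \cite{He1} that $I\otimes\omega\simeq I/I^2$ is CM when $t=1$. We may assume that $\dim R=4$. Multiplication by $T_1$ maps $\E(1)$ isomorphically onto $\E(2)_{\le1}$, so $H_1(\E(1))\ra H_1(\E(2))$ is onto. By Lemma \ref{theta} this says that $D=0$, and Lemma \ref{T2} applies.
\end{Remark}

\section{Hilbert functions and multiplicity}\label{SecHilb}
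In this section $R=k[x_1,\dots,x_4]$ is standard graded over an infinite field. The ideal $I$ is homogeneous, CM of height three, and generically a complete intersection. We keep the notation of Section \ref{SecApprox}, whose results apply after localizing at the homogeneous maximal ideal. Let $e$ be the multiplicity of $A$, and let $c$ be the largest degree of a basis element of $F_3$. Put
$$\rho(y)=\frac{y^3-y}{6},\qquad\text{so that}\qquad \dim_kR_{y-2}=\rho(y)\ \text{ for all integers } y\ge0 .$$

A graded CM module of dimension one has a regular linear form. Its Hilbert function is therefore non-decreasing, and bounded by its multiplicity. By \eqref{ranks} and the associativity formula, we have in every degree $j$:
\begin{equation}\label{bounds}
\begin{aligned}
\dim_k(\Sym^2\omega)_j&\le e &&\text{if $\Sym^2\omega$ is CM},\\
\dim_k(H_1)_j&\le(n-3)e&&\text{if $H_1$ is CM},\\
\dim_k(I\otimes\omega)_j&\le3e&&\text{if $I\otimes\omega$ is CM}.
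\end{aligned}
\end{equation}

We grade $\omega$ so that its initial degree is $0$, that is, $\omega=\Ext^3_R(A,R(-c))$. Graded local duality gives $\dim_k\omega_j=\dim_kH^1_\fm(A)_{c-4-j}=e-\dim_kA_{c-4-j}$. In particular,
\begin{equation}\label{omega}
\dim_kA_j=e\ \text{ for } j\ge c-3,\qquad \dim_k\omega_{y-2}\ge e-\rho(c-y)\ \text{ for integers } y\le c.
\end{equation}

Our first inequality bounds the multiplicity from above. It only requires $F_3$ to be generated in one degree.

\begin{Proposition}\label{upper}
Suppose that $F_3=R(-c)^t$ with $t\ge2$. If $H_1$ is CM, then
$$6e\,\big(\sqrt2+\sqrt{t-1}\big)^2<t\,c^3 .$$
\end{Proposition}
\begin{proof}
By Corollary \ref{H1}, $\Sym^2\omega$ is CM. It has the homogeneous presentation
$$R^{\binom t2}\ra\omega^{\oplus t}\ra\Sym^2\omega\ra0.$$
Take the components of degree $y-2$, where $y$ is an integer with $0\le y\le c$. By \eqref{bounds} and \eqref{omega}, we have $e\ge t\big(e-\rho(c-y)\big)-\binom t2\rho(y)$. Equivalently,
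\begin{equation}\label{interp}
(t-1)e\le t\,\rho(c-y)+\tbinom t2\rho(y).
\end{equation}

Let $P$ be the function that agrees with $\rho$ at the integers and is linear between consecutive integers. Since $c$ is an integer, \eqref{interp} holds for all real $y\in[0,c]$ with $P$ in place of $\rho$. If $y=m+\eta>0$, with $m$ an integer and $0\le\eta<1$, then
$$y^3-6P(y)=m(1-3\eta+3\eta^2)+\eta^3>0 .$$
Put $\sigma=\sqrt{(t-1)/2}$ and take $y=c/(1+\sigma)$. We obtain
$$6(t-1)e<t\big((c-y)^3+\sigma^2y^3\big)=\frac{t\sigma^2c^3}{(1+\sigma)^2}=\frac{t(t-1)c^3}{(\sqrt2+\sqrt{t-1})^2}.\qedhere$$
\end{proof}

The second inequality bounds the multiplicity from below. It only requires $F_1$ to be generated in one degree.

\begin{Proposition}\label{lower}
Suppose that $F_1=R(-d)^n$. If $H_1$ is CM, then for every real number $y\ge\max\{c,2d\}$,
$$6(n-4)e\ge n(y-d)^3-y^3-\tbinom n2(y-2d)^3 .$$
\end{Proposition}
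\begin{proof}
First let $y\ge\max\{c,2d\}$ be an integer. By \eqref{omega} and the exact sequence $0\ra Z_1\ra F_1\ra R\ra A\ra0$,
$$\dim_k(Z_1)_{y-2}=n\rho(y-d)-\rho(y)+e .$$
The module $B_1$ is a quotient of $R(-2d)^{\binom n2}$. So \eqref{bounds} yields
\begin{equation}\label{discrete}
(n-4)e\ge n\rho(y-d)-\rho(y)-\tbinom n2\rho(y-2d).
\end{equation}

Now fix an integer $s\ge1$, and let $I'$ be the extension of $I$ along the finite flat endomorphism $x_i\mapsto x_i^s$ of $R$. The minimal resolution and the Koszul homology of $I'$ are obtained from those of $I$ by base change. Hence $I'$ and $H_1(I')$ are CM, and the numbers $n,d,c,e$ become $n,sd,sc,s^3e$. The minimal primes of $I'$ contract to minimal primes of $I$, so $I'$ is generically a complete intersection.

Given a real number $y\ge\max\{c,2d\}$, apply \eqref{discrete} to $I'$ and the integer $\lceil sy\rceil$. Dividing by $s^3$ and letting $s\ra\infty$ gives the result.
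\end{proof}

The third inequality concerns the twisted conormal module.

\begin{Proposition}\label{twisted}
Suppose that $F_1=R(-d)^n$, $F_2=R(-d-a)^\beta$ and $F_3=R(-d-a-b)^t$. If $I\otimes\omega$ is CM, then
$$6(n-3)e<n\,d^3+\beta t\,b^3 .$$
\end{Proposition}
\begin{proof}
Consider the presentation $\omega(-a)^{\oplus\beta}\ra\omega^{\oplus n}\ra(I\otimes\omega)(d)\ra0$ in degree $a+b-2$. By \eqref{omega}, $\dim_k\omega_{a+b-2}\ge e-\rho(d)$. Since $\omega$ is a quotient of $R^t$, we also have $\dim_k\omega_{b-2}\le t\rho(b)$. Thus \eqref{bounds} gives
$$3e\ge n\big(e-\rho(d)\big)-\beta t\rho(b).$$
It remains to note that $6\rho(y)<y^3$ for $y>0$.
\end{proof}

\section{Pure resolutions}\label{SecPure}
Let $R$ be a standard graded polynomial ring over a field, and let $I$ be a homogeneous CM ideal of height three. Suppose that $A=R/I$ has the pure minimal resolution
$$0\ra R(-c)^t\ra R(-d-a)^\beta\ra R(-d)^n\ra R,\qquad c=d+a+b .$$
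Here $d,a,b\ge1$ and $\beta=n+t-1$. The formulas of Herzog--K\"uhl \cite{HK} and Huneke--Miller \cite{HM} read
\begin{equation}\label{HK}
n=\frac{(d+a)c}{a(a+b)},\qquad\beta=\frac{dc}{ab},\qquad t=\frac{d(d+a)}{b(a+b)},\qquad 6e=d(d+a)c .
\end{equation}
It is convenient to use the ratios
$$p=\frac d{a+b},\qquad q=\frac da,\qquad r=\frac{d+a}b .$$
We have $c=(a+b)(1+p)=b(1+r)$, and therefore
\begin{equation}\label{pqr}
t=pr,\qquad n=(1+p)(1+q),\qquad r-p=\frac ab(1+p).
\end{equation}

The next three lemmas are purely numerical. They match the three propositions of Section \ref{SecHilb}.

\begin{Lemma}\label{numone}
If $a\le b$ and $t\ge3$, then $6e\,(\sqrt2+\sqrt{t-1})^2\ge t\,c^3$.
\end{Lemma}
\begin{proof}
By \eqref{HK}, $6e=t\,b(a+b)c$. Hence
$$\frac{tc^3}{6e}=\frac{c^2}{b(a+b)}=(1+p)(1+r)=t+1+p+r .$$
On the other hand, $(\sqrt2+\sqrt{t-1})^2=t+1+2\sqrt{2(t-1)}$. So we must show that $(p+r)^2\le8(t-1)$. Put $\delta=r-p>0$. Since $pr=t$, the required inequality is
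$$\delta^2\le4(t-2).$$
This is clear if $\delta\le2$, because $t\geq3$. Suppose that $\delta>2$. By \eqref{pqr} and $a\le b$, we have $p\ge\delta-1$. Thus $t=p(p+\delta)\ge(\delta-1)(2\delta-1)$, and
$$4(t-2)-\delta^2\ge7\delta^2-12\delta-4=(7\delta+2)(\delta-2)>0.\qedhere$$
\end{proof}

\begin{Lemma}\label{numtwo}
If $a>b$ and $n\ge6$, then there is a real number $y\ge\max\{c,2d\}$ with
$$6(n-4)e<n(y-d)^3-y^3-\tbinom n2(y-2d)^3 .$$
\end{Lemma}
\begin{proof}
Let $\nu$ be the positive real number with $(\nu+1)(\nu+2)=2n$. Then $\nu\ge2$, because $n\ge6$. The hypothesis $a>b$ gives $p<q<2p$. Hence $n<(1+p)(1+2p)$, which forces $2p>\nu\ge2$. In particular $c=d(1+1/p)<2d$.

Put $u=\sqrt{2pq}$. Expanding $(2p-q)(2q-p)>0$ gives $2(p+q)^2<9pq$, that is, $p+q<3u/2$. Therefore
$$2n=2+2(p+q)+2pq<(u+1)(u+2),$$
and so $u>\nu$. By \eqref{HK},
\begin{equation}\label{eupper}
6e=n\,d\,a(a+b)=\frac{nd^3}{pq}=\frac{2nd^3}{u^2}<\frac{2nd^3}{\nu^2}.
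\end{equation}

Now take $y=2d+2d/\nu$, so that $y>2d>c$. The right-hand side of the desired inequality equals
$$\frac{d^3}{\nu^3}\Big(n(\nu+2)^3-8(\nu+1)^3-4n(n-1)\Big).$$
Substituting $4(n-1)=2\nu^2+6\nu$ and $2(n-4)=\nu^2+3\nu-6$, we find
\begin{align*}
n(\nu+2)^3-8(\nu+1)^3-4n(n-1)-2n(n-4)\nu&=n(\nu^2+12\nu+8)-8(\nu+1)^3\\
&=\tfrac12\nu^2(\nu+1)(\nu-2)\ \ge\ 0 .
\end{align*}
So the right-hand side is at least $2n(n-4)d^3/\nu^2$. By \eqref{eupper}, this is larger than $6(n-4)e$.
\end{proof}

\begin{Lemma}\label{numthree}
The following hold.
\begin{enumerate}
\item[(i)] $6(n-3)e<nd^3+\beta tb^3$ if and only if $c>2d$.
\item[(ii)] If $c>2d$, then $t=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By \eqref{HK},
$$\frac{nd^3+\beta tb^3}{6e}=\frac{d^2+db}{a(a+b)},\qquad n-3=\frac{d^2+d(2a+b)-2a(a+b)}{a(a+b)} .$$
The first expression minus the second is $2(a+b-d)/(a+b)=2(c-2d)/(a+b)$.

(ii) Suppose that $c>2d$, that is $p<1$, and that $t\ge2$. Then $I$ is not a complete intersection, so $n\ge4$. By \eqref{pqr}, $1+q=rb/a=r(1+p)/(r-p)$. Hence
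$$n=\frac{(1+p)^2r}{r-p}=\frac{(1+p)^2t}{t-p^2}<\frac{4t}{t-1}.$$
It follows that either $n=4$, or $(n,t)$ is one of
$$(5,2),\quad(6,2),\quad(7,2),\quad(5,3),\quad(5,4).$$
On the other hand, by \eqref{HK} the integer
$$nt(n+t-1)=n\beta t=\left(\frac{d(d+a)c}{ab(a+b)}\right)^2$$
is a perfect square. For $n=4$ this is impossible, since $(t+1)^2<t(t+3)<(t+2)^2$ when $t\ge2$. For the five listed pairs this integer is $60$, $84$, $112$, $105$, $160$, and none of these is a square.
\end{proof}

The condition $c>2d$ is the one that Huneke and Ulrich showed to be necessary for $I$ to be in the linkage class of a complete intersection \cite[Corollary 5.13]{HU}. We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $R$ be a standard graded polynomial ring over a field, and let $I$ be a homogeneous CM ideal of height three. Assume that $I$ is generically a complete intersection and that $R/I$ has a pure resolution. Let $n=\mu(I)$ and let $t$ be the type of $R/I$. Then
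\begin{enumerate}
\item $H_1$ is CM if and only if $t\le2$ or $n\le5$.
\item $I\otimes\omega$ is CM if and only if $t=1$.
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is SCM;
\item[(b)] $H_1$ and $H_2$ are CM;
\item[(c)] $t=1$ or $n\le5$.
\end{enumerate}
\end{enumerate}
\end{Theorem}
\begin{proof}
If $t=1$, then $I$ is SCM by \cite{Hu1}, and $I\otimes\omega$ is CM by Remark \ref{gor}. If $n\le5$, then $I$ is SCM by \cite{AH}. If $t=2$, then $H_1$ is CM by Theorem \ref{typetwo}. This proves the ``if'' parts of (1) and (2), and the implication (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial.

For the remaining implications we may assume that $t\ge2$. Then $I$ is not a complete intersection, so $\dim R\ge4$. Extension of the ground field preserves the hypotheses, the graded Betti numbers, and the depths of the modules involved. So we may assume that the field is infinite. By Lemma \ref{reduction} we may then assume that $\dim R=4$, and the results of Section \ref{SecHilb} apply.

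(1) Suppose that $t\ge3$, $n\ge6$ and $H_1$ is CM. If $a\le b$, then Proposition \ref{upper} contradicts Lemma \ref{numone}. If $a>b$, then Proposition \ref{lower} contradicts Lemma \ref{numtwo}.

(2) If $I\otimes\omega$ is CM, then Proposition \ref{twisted} and Lemma \ref{numthree} give $t=1$.

(3) Suppose that (b) holds, with $t\ge2$ and $n\ge6$. By (1) we have $t=2$. Theorem \ref{typetwo} then shows that $I\otimes\omega$ is CM, which contradicts (2). Thus (b) implies (c).
\end{proof}

\begin{Corollary}\label{conjA}
Conjecture (A) of Vasconcelos holds over every field.
\end{Corollary}
\begin{proof}
Let $I$ be as in the conjecture, and suppose that $I$ is SCM. Then $I$ is CM. It has $n\ge6$ because its deviation is at least three, and $t\ge2$ because it is not Gorenstein. This contradicts Theorem \ref{main}(3).
\end{proof}

The exceptional cases in Theorem \ref{main} do occur. The resolutions of general points in $\mathbb P^3_{\mathbb C}$ used below are the expected ones, by \cite{BG}.

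\begin{Example}\label{twelve}
The coordinate ring of twelve general points in $\mathbb P^3_{\mathbb C}$ has the pure resolution
$$0\ra R(-6)^2\ra R(-4)^9\ra R(-3)^8\ra R .$$
The ideal is radical, so it is generically a complete intersection. Its deviation is five, and $H_1$ is CM because $t=2$. The count in the proof of Proposition \ref{twisted} exhibits a graded component of $I\otimes\omega$ of dimension at least $8(12-4)-18=46$, whereas $3e=36$. So $\Gamma(H_2)\simeq\Gamma(I\otimes\omega)$ has length at least $10$.
\end{Example}

\begin{Example}
The coordinate ring of fifteen general points in $\mathbb P^3_{\mathbb C}$ has the pure resolution
$$0\ra R(-6)^5\ra R(-5)^9\ra R(-3)^5\ra R .$$
The ideal is SCM of type five, so the bound on the deviation in the conjecture is sharp. The hypothesis at the generic points cannot be dropped either. The ideal $(x,y,z)^2\subset k[x,y,z]$ has a pure resolution with $n=6$ and $t=3$, and it is SCM because its Koszul homology has finite length.
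\end{Example}

We finish with two problems that the methods above do not settle. The first asks whether the two classical sources of SCM ideals account for all examples in height three, without any purity. Recall that the SCM property is preserved under even linkage \cite{Hu1}.

\begin{Question}
Let $I$ be an SCM ideal of height three in a regular local ring, and assume that $I$ is generically a complete intersection. Is $I$ evenly linked to an ideal with at most five generators?
\end{Question}

\begin{Question}
Does the statement of Conjecture (A) remain true for ideals of height at least four?
\end{Question}

\end{document}
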